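\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pl}{\partial}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rmk}{Remark}

\title{Langford sequences, polynomial switches and approximate counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalised Langford problem, which dates from the 1960s, asks when one can arrange $m$ copies of each of $1,\dots,n$ in a row so that consecutive copies of $i$ have exactly $i$ terms between them. For every fixed $m$ and all large $n$, we prove that the classical congruence conditions are sufficient. When they hold, we show that the number of arrangements is $((1+o(1))c_mn)^n$, where $c_m$ is given by an entropy maximisation problem, and that a random arrangement has a limit shape. For Langford pairs this shows that a heuristic estimate of Knuth is too large by an exponential factor. The same results hold for Skolem sequences. The proof uses absorption, with switches resembling those in the polynomial decomposition of Keevash and Lim, and starts from an explicit coupling obtained by random stick-breaking.
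\end{abstract}

\section{Introduction}

Consider the two sequences
\[
312132 \qquad\text{and}\qquad 191218246279458634753968357 .
\]
The first contains $m=2$ copies of each of $1,2,3$, and the second contains $m=3$ copies of each of $1,\dots,9$. In both, consecutive copies of $i$ are separated by exactly $i$ terms. For which $m$ and $n$ is there such an arrangement of $1,\dots,n$? How many are there? What does a typical one look like?

It is convenient to record the positions of each symbol. Fix integers $m\ge2$ and $\delta\ge1$, and let
\[
P=\{1,\dots,mn\},\qquad D=\{\delta,\dots,\delta+n-1\}.
\]
An \emph{arrangement} is a partition of $P$ into $n$ arithmetic progressions of length $m$, one with each common difference $d\in D$. Let $L(n)=L_{m,\delta}(n)$ be the number of arrangements. Langford's problem \cite{Langford} is the case $\delta=2$, and Skolem's problem \cite{Skolem} is the case $\delta=1$.

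For $m=2$, existence was settled by explicit constructions of Skolem \cite{Skolem}, Davies \cite{Davies} and, for general $\delta$, Simpson \cite{Simpson}. The problem for larger $m$ was raised by Gillespie and Utz \cite{GU}, and necessary congruences were found by Levine \cite{Levine} and by Roselle and Thomasson \cite{RT}; see \cite{FM} for a survey. We state these in the following form. Call $n$ \emph{admissible} if, whenever $q>1$ is a power of a prime $p$ and $q\mid m$, the number of multiples of $q$ in $D$ is divisible by $p$. For $\delta=2$ this says that
\[
n\equiv-1,0,\dots,p-2\pmod{p^{r+1}}
\]
for each prime power $p^r>1$ exactly dividing $m$. Multiples of $m^2$ are always admissible. To our knowledge, sufficiency for large $n$ was not known for any $m\ge3$.

\begin{thm}\label{thm:exist}
Fix $m\ge2$ and $\delta\ge1$. For sufficiently large $n$, an arrangement exists if and only if $n$ is admissible.
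\end{thm}

For example, Langford triples exist for all large $n\equiv-1,0,1\pmod 9$. We do not compute the threshold, and we say nothing about small $n$.

The counting problem is of interest already for $m=2$. Here the lower bounds that we know of are exponential in $n$ \cite{Abrham,DG}, whereas Knuth \cite[Section 7]{Knuth} gives the heuristic estimate $(4n/e^3)^{n+1/2}$. To describe the answer, we scale the first term and the common difference of a progression by $1/n$, which gives a point of the closure of
\[
\Omega=\{(s,t):0<t<1,\ 0<s<m-(m-1)t\}.
\]
A \emph{Langford density} is an integrable function $W\ge0$ on $\Omega$, extended by zero, such that
\begin{equation}\label{eq:density}
\int W(s,t)\,ds=1\qquad\text{and}\qquad\sum_{j=0}^{m-1}\int W(x-jt,t)\,dt=1
\end{equation}
for almost all $t\in(0,1)$ and $x\in(0,m)$. Its entropy is $h(W)=-\int_\Omega W\log W$. We will see that there is a unique Langford density $W^*$ of maximum entropy. Write $h_m=h(W^*)$.

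\begin{thm}\label{thm:count}
Fix $m\ge2$ and $\delta\ge1$. As $n\to\infty$ through admissible values,
\[
L(n)=\big((1+o(1))\,e^{h_m-m}\,n\big)^n,\qquad\text{where}\quad -1\le h_m\le\frac{m\log m}{m-1}-1 .
\]
For $m=2$ we have $e^{h_2-2}<4/e^3$.
\end{thm}

\begin{thm}\label{thm:shape}
For every continuous $\varphi:\RR^2\to\RR$ and $\varepsilon>0$ there is $c>0$ such that the following holds for large admissible $n$. In a uniformly random arrangement, let $a_d$ be the first term of the progression with difference $d$. Then with probability at least $1-e^{-cn}$,
\[
\Big|\frac1n\sum_{d\in D}\varphi(a_d/n,d/n)-\int_\Omega\varphi W^*\Big|\le\varepsilon .
\]
\end{thm}

These two theorems are analogous to results of Simkin \cite{Simkin} on the $n$-queens problem.

\subsection{Absorption via polynomial decomposition}

Our argument has parallels with a recent paper of Keevash and Lim \cite{KL} on assignments to planar lattice regions with prescribed line sums. Their counting strategy, which originates in \cite{Keevash}, is to build a near-solution at random and then repair it cheaply. Their key idea is to encode the error as a polynomial and decompose it into \emph{basic polynomials} $\pm x^a(1-x^{m_1a_1})\cdots(1-x^{m_ka_k})$, each of which is the effect of a switch. They do this over the reals, by averaging over many switches, and over the integers.

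In our problem, the progression with first term $a$ and difference $d$ has generating polynomial $x^aE_d$, where
\[
E_d=1+x^d+\dots+x^{(m-1)d}.
\]
Sliding a progression by its own difference does not change which differences are used, and its effect on the positions is
\begin{equation}\label{eq:basic}
x^uE_d-x^{u+d}E_d=x^u(1-x^{md}).
\end{equation}
This is a basic polynomial with a single factor. Thus errors divisible by $1-x^m$ can be decomposed into switches, and all remaining obstructions live in $\ZZ[x]/(x^m-1)$, where we can compute them. We need only the one-factor case of the decomposition, which is elementary, so no theorem of \cite{KL} is assumed.

There are two difficulties that do not arise in \cite{KL}. Each position and difference is used exactly once, so the switches will not be present in a random near-solution and must be planted in advance. Also, a well-spread fractional solution is a hypothesis of the counting theorem in \cite{KL}, whereas here we have to find one.

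\subsection{Real and integer filling}

Throughout, $m$ and $\delta$ are fixed and $n$ is large, and implicit constants may depend on $m$ and $\delta$. Let $G$ be the $(m+1)$-uniform hypergraph whose vertex set $V$ is the disjoint union of the \emph{positions} $P$ and the \emph{differences} $D$. Its edges are the sets $e(a,d)$ consisting of a difference $d$ and positions $a,a+d,\dots,a+(m-1)d$. Arrangements are exactly the perfect matchings of $G$.

Put $\rho=1/(40m^2)$, and call $B\subseteq V$ \emph{small} if $|B|\le2\rho n$. We will often use the following facts.
\begin{itemize}
\item[(G1)] Every vertex is in between $n/3$ and $mn$ edges. Any two vertices are in at most $m^2$ common edges.
\item[(G2)] If $B$ is small, then every vertex $v$ is in at least $n/4$ edges avoiding $B\setminus\{v\}$. For each $d\in D$ and each residue $r$ modulo $m$, at least $n/(2m)$ edges $e(a,d)$ with $a\equiv r$ have no position in $B$.
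\end{itemize}
Indeed, each difference is in at least $n-O(1)$ edges, whose first terms form an interval. Each position is the first or last term of an edge with any given difference $d\in D$ that is at most $n/2$. The other assertions follow by counting.

For a real weighting $y$ of the edges, write $\pl y(v)=\sum_{e\ni v}y(e)$. A \emph{fractional perfect matching} is a non-negative weighting with $\pl y=1$ at every vertex. Our first tool is a counterpart of the real filling theorem of \cite{KL}.

\begin{thm}\label{thm:real}
Let $B$ be small, and let $f:P\setminus B\to\RR$ have sum zero. There is a weighting $y$ of the edges of $G-B$ such that $\pl y=f$ on $P\setminus B$, $\pl y=0$ on $D\setminus B$, and $\|y\|_\infty=O(\|f\|_\infty/n)$.
\end{thm}

For the integer version we need some notation. Divide each of $P$ and $D$ by residues modulo $m$, obtaining $2m$ \emph{classes}. The \emph{profile} $[S]\in\ZZ^{2m}$ of $S\subseteq V$ lists the sizes of its intersections with the classes. The \emph{type} of $e(a,d)$ is the pair $(a,d)$ modulo $m$. All edges of a type $\tau$ have the same profile $[\tau]$. Let $\Lambda$ be the lattice generated by the vectors $[\tau]$; it depends only on $m$. Finally, put $\beta=(\log n)^{-2}$.

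\begin{thm}\label{thm:absorb}
There is $A\subseteq V$ with $|A|=O(\beta n)$ and $[A]\in\Lambda$ such that the following holds. If $U\subseteq V\setminus A$ satisfies $|U|\le\beta^{m+3}n$ and $[U]\in\Lambda$, then $G[A\cup U]$ has a perfect matching.
\end{thm}

\subsection{A stick-breaking distribution}

It is not obvious that a Langford density exists. Choosing $s$ uniformly for each $t$ does not work, as it covers the positions unevenly.

Observe that the progressions with difference $t$ and first term in an interval of length $t$ cover a block of length $mt$ evenly. So it would suffice to find a random subinterval of $[0,1]$, of uniformly distributed length, such that a uniform point of the subinterval is uniform in $[0,1]$. A classical construction does this. Break off a uniform fraction of a unit stick, then a uniform fraction of the remainder, and so on. The piece containing an independent uniform point has uniformly distributed length (see \cite{Pitman}). Writing out the resulting density leads to the following statement, which we verify directly.

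\begin{thm}\label{thm:stick}
There is a Langford density $W_0$ with $t/(2m)\le W_0(s,t)\le1/t$ on $\Omega$.
\end{thm}

\subsection{Organisation of the paper}

Section 2 proves Theorem \ref{thm:stick} and uses Theorem \ref{thm:real} to turn Langford densities into fractional perfect matchings. Section 3, which does not depend on Section 2, identifies the divisibility conditions and proves Theorems \ref{thm:real} and \ref{thm:absorb}. Section 4 contains the counting arguments and the proofs of Theorems \ref{thm:exist}--\ref{thm:shape}.

\subsection*{Statement on AI use}
This paper was produced by an AI system. Its proofs do not rely on computer calculations.

\section{Analysis of Langford densities}

\subsection{Direct computations}

\begin{proof}[Proof of Theorem \ref{thm:stick}]
For $0<t<1$, let $\nu_t$ be the measure on $[0,1-t]$ consisting of a unit atom at $0$ together with the density $(1-b)^{-2}\,db$. Its total mass is $1/t$. Define
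\[
W_1(s,t)=\nu_t\{b: mb<s<mb+t\}.
\]
Then $W_1$ is supported on $\Omega$, we have $W_1\le1/t$, and $\int W_1(s,t)\,ds=1$.

Let $0<x<m$ and $y=x/m$. The intervals $(mb+jt,mb+(j+1)t)$ for $0\le j<m$ tile $(mb,mb+mt)$ up to endpoints. Hence, for almost all $x$,
\[
\sum_{j=0}^{m-1}\int W_1(x-jt,t)\,dt=\int_0^1\nu_t\{b:b<y<b+t\}\,dt=(1-y)\Big(1+\int_0^y\frac{db}{(1-b)^2}\Big)=1 .
\]
Here we used that, for each $b<y$, the permitted values $y-b<t\le1-b$ form an interval of length $1-y$. So $W_1$ is a Langford density.

Let $s'=m-(m-1)t-s$. The map $(s,t)\mapsto(s',t)$ reflects all positions, so $W_0(s,t)=\frac12(W_1(s,t)+W_1(s',t))$ is also a Langford density, and $W_0\le 1/t$. If $s<t$ or $s'<t$, then the atom gives $W_0\ge1/2$. Otherwise $t\le s\le m-mt$, so the interval $((s-t)/m,s/m)$ lies in $[0,1-t]$, and $W_1(s,t)\ge t/m$.
\end{proof}

\subsection{The entropy maximiser}

We use the notation $h(F)=-\int_\Omega F\log F$ for any measurable $F\ge0$ on $\Omega$.

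\begin{lem}\label{lem:compact}
Let $F_1,F_2,\dots$ be non-negative functions on $\Omega$ with $h(F_i)$ bounded below. Then some subsequence converges weakly in $L^1$ to a function $F\ge0$ with $h(F)\ge\limsup_i h(F_i)$.
\end{lem}

\begin{proof}
Pass to a subsequence attaining the upper limit. As $x\log x\ge-1/e$, the integrals $\int F_i\log^+F_i$ are bounded. So the $F_i$ are uniformly integrable, and the Dunford--Pettis theorem gives a weakly convergent subsequence. By Fatou's lemma, $h$ is upper semicontinuous for the $L^1$ norm. It is concave, so it is also weakly upper semicontinuous.
\end{proof}

The conditions \eqref{eq:density} say that for all continuous $\phi$,
\begin{equation}\label{eq:weak}
\int_\Omega\phi(t)W=\int_0^1\phi\qquad\text{and}\qquad\int_\Omega\sum_{j=0}^{m-1}\phi(s+jt)W=\int_0^m\phi .
\end{equation}
These are preserved by weak limits. Also $h(W_0)\ge\int_0^1\log t\,dt=-1$. Thus a maximiser $W^*$ exists by Lemma \ref{lem:compact}, and it is unique by strict concavity.

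For each $t$, the entropy of the probability density $W^*(\cdot,t)$ is at most $\log(m-(m-1)t)$, with equality only if it is uniform. Integrating over $t$ gives the upper bound on $h_m$ in Theorem \ref{thm:count}. For $m=2$, equality would force $W^*=1/(2-t)$. But then the second expression in \eqref{eq:density} would equal $\log(4/(2-x))$ for $0<x<1$. Hence $h_2<\log(4/e)$, that is, $e^{h_2-2}<4/e^3$.

\subsection{Discrete approximation}

To the edge $e=e(a,d)$ we associate the cell
\[
C_e=\Big(\frac{a-1}n,\frac an\Big)\times\Big(\frac{d-\delta}n,\frac{d-\delta+1}n\Big).
\]
The cells are disjoint, lie in $\Omega$, and cover all of it except a set of measure $O(1/n)$. Given a weighting $w\ge0$, let $F_w$ be equal to $nw(e)$ on each $C_e$ and zero elsewhere. Then
\[
h(F_w)=-\frac1n\sum_ew(e)\log(nw(e)).
\]
The next lemma uses real filling to make approximate degrees exact. This step is often called boosting, as in \cite{GKLO}.

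\begin{lem}\label{lem:frac}
Fix $0<\theta<1$ and let $W=(1-\theta)W^*+\theta W_0$. Suppose $A\subseteq V$ satisfies $|A|=o(n)$ and $[A]\in\Lambda$. Then $G-A$ has a fractional perfect matching $w$ with $\|w\|_\infty=O(n^{-1}\log n)$ and $h(F_w)=h(W)+o(1)$.
\end{lem}

\begin{proof}
Let $w_0(e)=n\int_{C_e}W$. We claim that
\begin{equation}\label{eq:almost}
\sum_{v\in V}|\pl w_0(v)-1|=o(n).
\end{equation}
If $W$ is replaced by a continuous function with compact support in $\Omega$, then the values $\pl w_0(v)$ are, up to $o(1)$, Riemann sums for the two expressions in \eqref{eq:density}, and they approximate these expressions uniformly. A perturbation of $L^1$ norm $\varepsilon$ changes those expressions by $O(\varepsilon)$ in $L^1$, and changes $\pl w_0$ by $O(\varepsilon n)$ in $\ell^1$. So \eqref{eq:almost} follows by approximation.

Put $c=\theta\rho/(4m)$. By Theorem \ref{thm:stick}, every edge with difference at least $\rho n$ has $w_0(e)\ge c/n$. We call this lower bound the \emph{floor}. We modify $w_0$ in four steps.

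First, delete the edges meeting $A$, and truncate all weights at $n^{-1}\log n$. As $W$ is integrable and only $o(n^2)$ edges meet $A$, this removes total weight $o(n)$. Then, while some vertex has degree greater than $1$, reduce the weights at that vertex until its degree is $1$, never going below the floor. This is possible because the floor alone contributes at most $mc<1$ to any degree. By \eqref{eq:almost}, it removes total weight $o(n)$. Now all degrees are at most $1$, and the deficiencies of the vertices of $V\setminus A$ sum to $\gamma n$, where $\gamma=o(1)$.

Second, for each $v\in V\setminus A$, distribute its deficiency evenly among the edges of $G-A$ containing $v$. By (G2), each edge gains $O(1/n)$. By (G1), the degree that a vertex gains from all other vertices is $O(\gamma)$. So all degrees now lie in $[1,1+O(\gamma)]$.

Third, for each $d\in D\setminus A$, divide the weights of the edges containing $d$ by the degree of $d$. Now differences have degree $1$, positions have degree $1+O(\gamma)$, and edges of $G-A$ with difference at least $\rho n$ have weight at least $c/(2n)$.

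Finally, $[A]\in\Lambda$ implies $|P\setminus A|=m|D\setminus A|$, so the errors at the positions sum to zero. Correct them by Theorem \ref{thm:real}, taking $B$ to consist of $A$ and the differences less than $\rho n$. This changes weights by $O(\gamma/n)$, and only on edges with difference at least $\rho n$. So the result $w$ is non-negative, and it is a fractional perfect matching of $G-A$ with $\|w\|_\infty=O(n^{-1}\log n)$.

We have $\|w-w_0\|_1=o(n)$, so $F_w\to W$ in $L^1$. Also $F_w\le F_{w_0}+K$ for a constant $K$. The function $\Phi(x)=x\log^+x$ is convex and increasing, so on each cell $\Phi(F_w)$ is at most the average of $\Phi(W+K)$ over that cell. As $h(W)>-\infty$, the function $\Phi(W+K)$ is integrable. Hence the functions $F_w\log F_w$ are uniformly integrable, and $h(F_w)\to h(W)$.
\end{proof}

\section{Polynomial decomposition}

We first determine the obstructions modulo $x^m-1$. We then use \eqref{eq:basic} to show that there are no others, over the reals and over the integers.

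\subsection{Divisibility}

\begin{lem}\label{lem:lattice}
We have $[V]\in\Lambda$ if and only if $n$ is admissible.
\end{lem}

\begin{proof}
Work in the ring $\ZZ[x]/(x^m-1)$, and encode the position part of a profile as an element of this ring. Then $P$ corresponds to $nE_1$, and the type $(a,d)$ corresponds to $x^aE_d$. Let $J$ be the ideal generated by all $(1-x)E_d$. It is spanned by differences of profiles of two types with the same $d$. Therefore $[V]\in\Lambda$ if and only if
\begin{equation}\label{eq:J}
\sum_{d\in D}E_d-nE_1\in J .
\end{equation}
Let $n_q$ denote the number of multiples of $q$ in $D$.

Suppose \eqref{eq:J} holds. Let $q>1$ be a power of a prime $p$ with $q\mid m$, and let $\zeta$ be a primitive $q$th root of unity. Then $E_d(\zeta)=m$ if $q\mid d$, and $E_d(\zeta)=0$ otherwise. Evaluating \eqref{eq:J} at $\zeta$ gives $mn_q\in m(1-\zeta)\ZZ[\zeta]$. As $(1-\zeta)\ZZ[\zeta]\cap\ZZ=p\ZZ$, we get $p\mid n_q$.

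For the converse, note that $E_d=E_g=g\sum_{0\le j<m/g}x^{jg}$ in our ring, where $g=\gcd(d,m)$. If $p$ is prime and $gp\mid m$, then
\[
pE_g=(1+x^g+\dots+x^{(p-1)g})E_{gp}\equiv pE_{gp}\pmod J .
\]
So the image $\Delta(g,p)$ of $E_{gp}-E_g$ modulo $J$ is annihilated by $p$. If $r\ne p$ is prime and $gpr\mid m$, then
\[
\Delta(gr,p)-\Delta(g,p)=\Delta(gp,r)-\Delta(g,r).
\]
This element is annihilated by both $p$ and $r$, so it is zero. Thus $\Delta(g,p)$ depends only on the largest power $q$ of $p$ dividing $gp$. Denote it by $\Delta_q$. Building up $g$ one prime factor at a time, we find that
\[
E_d\equiv E_1+\sum_{q\mid\gcd(d,m)}\Delta_q\pmod J,
\]
where $q$ runs over prime powers greater than $1$. Hence the left side of \eqref{eq:J} is congruent to $\sum_qn_q\Delta_q$, which vanishes if $n$ is admissible.
\end{proof}

\subsection{Switches}

Let $u<v$ be positions with $v=u+md$ for some $d\in D$. Write $S(u,v)=S(v,u)$ for the set consisting of the difference $d$ and the positions $u+d,\dots,u+(m-1)d$. The identity \eqref{eq:basic} reflects the fact that $S(u,v)\cup\{u\}$ and $S(u,v)\cup\{v\}$ are both edges. To gain a free parameter, we compose two such switches.

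\begin{lem}\label{lem:link}
Let $B$ be small, and let $u,v$ be distinct positions in the same class. There are at least $n/2$ positions $z$ in that class for which the sets $S(u,z)$, $\{z\}$ and $S(z,v)$ are defined, pairwise disjoint, and disjoint from $B\cup\{u,v\}$.
\end{lem}

\begin{proof}
There are $n$ candidates for $z$. For all but $O(1)$ of them, $|z-u|/m$ and $|z-v|/m$ are distinct elements of $D$. The positions involved are
\[
u+\tfrac jm(z-u)\quad(1\le j\le m)\qquad\text{and}\qquad v+\tfrac jm(z-v)\quad(1\le j<m).
\]
These are distinct non-constant affine functions of $z$, so coincidences among them exclude $O(1)$ candidates. Each position in $B\cup\{u,v\}$ excludes at most $2m-1$ candidates, and each difference in $B$ excludes at most $4$. In total we exclude at most $2m|B|+O(1)<n/2$.
\end{proof}

For such $z$, we call $T=S(u,z)\cup\{z\}\cup S(z,v)$ a \emph{link} for $u$ and $v$. Each of $T\cup\{u\}$ and $T\cup\{v\}$ is the disjoint union of two edges.

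\subsection{Real filling}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose first that $f$ sums to zero on every position class; equivalently, its generating polynomial is divisible by $1-x^m$. Let $Q$ be the part of one class outside $B$. On $Q$ we have
\[
f=\sum_{u,v\in Q,\ u\ne v}\frac{f(u)}{|Q|}\,(1_u-1_v).
\]
Replace $1_u-1_v$ by the average of $(1_u-1_z)+(1_z-1_v)$ over the positions $z$ given by Lemma \ref{lem:link}. Each bracket is the difference of the indicator functions of two edges of $G-B$. Summing over the classes defines $y$ with the required $\pl y$.

A given unordered pair of positions occurs as $\{u,z\}$ or $\{z,v\}$ for at most $4|Q|$ triples $(u,v,z)$. Each triple has coefficient at most $2\|f\|_\infty/(|Q|n)$ in absolute value. An edge $e(a,d)$ is used only by the pairs $\{a,a+md\}$ and $\{a-d,a+(m-1)d\}$. Hence $\|y\|_\infty\le16\|f\|_\infty/n$.

In general, let $\sigma_r$ be the sum of $f$ over the positions congruent to $r$, so that $|\sigma_r|\le n\|f\|_\infty$ and $\sum_r\sigma_r=0$. Let $D_0$ be the set of differences outside $B$ that are divisible by $m$. Then $|D_0|\ge n/(2m)$. For each $d\in D_0$ and each $r$, distribute weight $\sigma_r/(m|D_0|)$ evenly over the edges $e(a,d)$ of $G-B$ with $a\equiv r$.

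By (G2), the resulting weighting $y_0$ satisfies $\|y_0\|_\infty=O(\|f\|_\infty/n)$, so $\|\pl y_0\|_\infty=O(\|f\|_\infty)$. Moreover $\pl y_0$ vanishes on the differences, and sums to $\sigma_r$ over the positions congruent to $r$. Now apply the first case to $f-\pl y_0$.
\end{proof}

\subsection{Integer filling}

Links allow us to simulate any set of vertices that has the same profile as an edge.

\begin{lem}\label{lem:virtual}
Let $B\subseteq V$ with $|B|\le\rho n$, and let $F\subseteq B$ have the profile of an edge. There is $I\subseteq V\setminus B$ with $|I|=O(1)$ such that both $G[I]$ and $G[I\cup F]$ have perfect matchings.
\end{lem}

\begin{proof}
The set $F$ consists of a difference $d$ and positions $v_0,\dots,v_{m-1}$ with $v_j\equiv r+jd\pmod m$ for some $r$. By (G2), choose an edge $e(a,d)$ with $a\equiv r$ whose positions $u_j=a+jd$ avoid $B$. By Lemma \ref{lem:link}, choose disjoint links $T_j$ for $u_j$ and $v_j$ that avoid $B$ and all the $u_i$. Let $I=\bigcup_j(T_j\cup\{u_j\})$. Then $G[I]$ has a perfect matching. To match $I\cup F$, use $e(a,d)$ and the perfect matchings of the sets $T_j\cup\{v_j\}$.
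\end{proof}

We can afford to simulate only a sparse family of sets. We choose this family by Montgomery's method of distributive absorption, which was applied to additive problems in \cite{MP}.

\begin{lem}[Montgomery {\cite[Lemma 10.7]{Montgomery}}]\label{lem:template}
For all large $\ell$ there is a bipartite graph of maximum degree at most $100$, with parts $X$ and $Y\sqcup Z$, where $|X|=3\ell$ and $|Y|=|Z|=2\ell$, such that for every $Z'\subseteq Z$ of size $\ell$ there is a perfect matching between $X$ and $Y\cup Z'$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:absorb}]
Put $\ell=\lceil\beta n\rceil$ and $K=\lceil\beta^{m+2}n\rceil$. Let $\mu=\sum_\tau[\tau]$, summed over all $m^2$ types. Its coordinate $\mu_Q$ is $m^2$ for a position class $Q$, and $m$ for a difference class.

We start with a reservoir $R\subseteq V$ such that $[R]=(\ell+K)\mu$ and, for some constant $c>0$,
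\begin{itemize}
\item[(R1)] every vertex is in at least $c\beta^mn$ edges whose other vertices all lie in $R$;
\item[(R2)] $R$ contains at least $c\beta^{m+1}n^2$ edges of each type.
\end{itemize}
To find it, include each vertex independently with probability $\beta$. By (G1), each vertex $v$ is in linearly many edges that pairwise meet only in $v$. By (G2), if $v$ is a difference, we can also prescribe the residue of the first term. Chernoff's bound now shows that with high probability (R1) and (R2) hold, and each class $Q$ contains at most $\mu_Q\ell$ chosen vertices. Add arbitrary vertices to obtain the required profile. Also choose $Y\subseteq V\setminus R$ with $[Y]=2\ell\mu$.

Next, introduce $3\ell$ formal \emph{slots} of each type $(a,d)$. Such a slot has $m+1$ \emph{places}: one labelled by the difference class $d$, and one labelled by the position class $a+jd$ for each $0\le j<m$. The set $X_Q$ of places with label $Q$ has size $3\mu_Q\ell$. Apply Lemma \ref{lem:template} with $\mu_Q\ell$ in place of $\ell$. Identify its sets $X$ and $Y$ with $X_Q$ and $Y\cap Q$, identify a subset of $Z$ with $R\cap Q$, and discard the rest of $Z$.

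A \emph{candidate} consists of a slot together with a choice of distinct vertices, one neighbour of each of its places. Each slot has at most $100^{m+1}$ candidates, and the chosen vertices always have the profile of an edge. Apply Lemma \ref{lem:virtual} to the $O(\beta n)$ candidates in turn, with $B$ consisting of $R\cup Y$ and all sets constructed so far. This gives pairwise disjoint sets $I$, one for each candidate. Let $A$ be the union of these sets with $R\cup Y$. Then $|A|=O(\beta n)$. Also $[A]\in\Lambda$, because $\mu\in\Lambda$ and each $G[I]$ has a perfect matching.

Now let $U$ be as in the theorem. By (R1) and (G1), we can greedily cover $U$ by disjoint edges, each having one vertex in $U$ and the others in $R$. Let $R_1$ be the part of $R$ that is used. Then $[U]+[R_1]\in\Lambda$, so $[R_1]\in\Lambda$. As $\Lambda$ is a fixed lattice, we can write $[R_1]=\sum_\tau z_\tau[\tau]$ with integers $z_\tau=O(|R_1|)=o(K)$.

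Greedily choose $K-z_\tau$ further disjoint edges of each type $\tau$ inside $R\setminus R_1$. This is possible by (R2), since the $O(K)$ vertices used meet only $O(Kn)=o(\beta^{m+1}n^2)$ edges. The uncovered part $R'$ of $R$ now has profile exactly $\ell\mu$.

By Lemma \ref{lem:template}, each $X_Q$ has a perfect matching to $(Y\cup R')\cap Q$. These matchings select one candidate for every slot, and the vertex sets $F$ of the selected candidates partition $Y\cup R'$. For each selected candidate, use the perfect matching of $G[I\cup F]$. For every other candidate, use that of $G[I]$. This completes a perfect matching of $G[A\cup U]$.
\end{proof}

\section{Approximate counting}

We write $\HH$ for Shannon entropy, with natural logarithms.

\subsection{Lower bound}

We count almost perfect matchings by a weighted version of the random greedy process; compare \cite{BB}.

\begin{lem}\label{lem:greedy}
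Let $A\subseteq V$ with $|A|=O(\beta n)$, and let $w$ be a fractional perfect matching of $G-A$ with $\|w\|_\infty=O(n^{-1}\log n)$. Put $N=|D\setminus A|$ and $T=\lceil(1-\beta^{m+4})N\rceil$. Then the number of matchings of size $T$ in $G-A$ is at least
\[
\exp\big(n(\log n+h(F_w)-m-o(1))\big).
\]
\end{lem}

\begin{proof}
Write $k=m+1$, so that $G-A$ has $kN$ vertices. We choose edges $e_1,e_2,\dots$ of $G-A$ in turn. An edge is \emph{available} if it is disjoint from those already chosen, and each step picks an available edge with probability proportional to its weight. After $i$ steps, let $Z_i$ be the total available weight, and put $p_i=1-i/N$. For $i\le T$ we have $1/p_i=n^{o(1)}$.

For each $v\in V\setminus A$, covered or not, let $d_v(i)$ be the total weight of the edges $e\ni v$ such that $e\setminus\{v\}$ is uncovered after $i$ steps. Put
\[
X_v(i)=d_v(i)/p_i^m\qquad\text{and}\qquad\eta_i=n^{-1/3}p_i^{-C},
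\]
where $C$ is a constant chosen below. Note that $X_v(0)=1$. We stop after $T$ steps, or as soon as $|X_v(i)-1|>\eta_i$ for some $v$.

Suppose the process has not stopped at time $i$. Summing $d_v(i)$ over the $kNp_i$ uncovered vertices gives
\begin{equation}\label{eq:Z}
Z_i=(1\pm\eta_i)Np_i^k .
\end{equation}
The edges containing any two given vertices have total weight $O(n^{-1}\log n)$. So, for any $j\le k$ uncovered vertices, the probability that $e_{i+1}$ contains at least one of them is
\begin{equation}\label{eq:hit}
(1+O(\eta_i))\,\frac{j}{Np_i}.
\end{equation}
Apply this to the sets $e\setminus\{v\}$, and note that $p_{i+1}^m/p_i^m=1-m/(Np_i)+n^{-2+o(1)}$. We see that the conditional expectation of $X_v(i+1)-X_v(i)$ has absolute value at most $C_0\eta_i/(Np_i)$, where $C_0$ depends only on $m$. Taking $C=2C_0$, the total drift before time $i$ is at most
\[
C_0n^{-1/3}\int_{p_i}^1p^{-C-1}\,dp\le\eta_i/2 .
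\]
By (G1), each step changes $d_v$ by $O(n^{-1}\log n)$, and so changes $X_v$ by at most $n^{-1+o(1)}$. By the Azuma--Hoeffding inequality and a union bound, the martingale parts all stay below $n^{-1/3}/2$ in absolute value, except with probability $\exp(-n^{1/3-o(1)})$. So, apart from this probability, the process runs for $T$ steps.

Let $w'(e)$ be the probability that $e$ is chosen. By \eqref{eq:hit} with $j=k$, the probability that the process has not stopped at time $i$ and $e$ is still available is at most $(1+n^{-1/4})p_i^k$. With \eqref{eq:Z}, this gives $w'(e)\le(1+O(n^{-1/4}))w(e)$. As $\sum_e w'(e)=T-o(1)$ and $\sum_e w(e)=N$, we deduce $\|w'-w\|_1=O(\beta n)$. It follows that
\[
\sum_ew'(e)\log(nw(e))=\sum_ew(e)\log(nw(e))+o(n)=-nh(F_w)+o(n).
\]
Indeed, edges with $nw(e)<1/\log n$ contribute $o(n)$ to either sum, and for all other edges $|\log(nw(e))|=O(\log\log n)$.

By the chain rule, the entropy of the random sequence $(e_1,e_2,\dots)$ is the expected sum of $\log(nZ_i)-\log(nw(e_{i+1}))$ over the steps taken. As $\sum_{i<T}\log p_i=-N+o(n)$, it equals
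\[
T\log(nN)-kN+nh(F_w)+o(n).
\]
Early stopping contributes only $O(1)$ to this entropy. So, up to $O(1)$, the entropy is at most the logarithm of the number of ordered matchings of size $T$. Subtracting $\log T!$, and using $n-T=O(\beta n)=o(n/\log n)$, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist} and the lower bound in Theorem \ref{thm:count}]
If an arrangement exists then $[V]\in\Lambda$, so $n$ is admissible by Lemma \ref{lem:lattice}.

Conversely, let $n$ be large and admissible, so that $[V]\in\Lambda$. Take $A$ from Theorem \ref{thm:absorb}. Fix $0<\theta<1$, take $w$ from Lemma \ref{lem:frac}, and consider any matching $M$ counted by Lemma \ref{lem:greedy}. The set $U$ of vertices of $G-A$ not covered by $M$ satisfies
\[
|U|\le(m+1)\beta^{m+4}n\le\beta^{m+3}n\qquad\text{and}\qquad[U]=[V]-[A]-\sum_{e\in M}[e]\in\Lambda .
\]
So $M$ extends to a perfect matching of $G$. This proves Theorem \ref{thm:exist}.

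Each perfect matching contains at most $\binom nT=e^{o(n)}$ such matchings $M$. By concavity of $h$, we obtain
\[
\log L(n)\ge n\big(\log n+(1-\theta)h_m+\theta h(W_0)-m-o(1)\big).
\]
As $\theta$ can be arbitrarily small, this is the required lower bound.
\end{proof}

\subsection{Upper bound}

We use the random-order entropy method of Radhakrishnan \cite{Radhakrishnan}, in the form developed for designs and queens in \cite{LL,Luria,Simkin}.

\begin{lem}\label{lem:upper}
Let $\cF$ be a family of perfect matchings of $G$ with $\log|\cF|\ge n\log n-O(n)$. Let $M\in\cF$ be uniformly random, and let $w(e)$ be the probability that $e\in M$. Then
\[
\log|\cF|\le n\big(\log n+h(F_w)-m+o(1)\big).
\]
\end{lem}

\begin{proof}
Let $M_d$ be the edge of $M$ containing the difference $d$. We have
\begin{equation}\label{eq:subadd}
\log|\cF|=\HH(M)\le\sum_{d\in D}\HH(M_d)=n\log n+nh(F_w).
\end{equation}
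So $h(F_w)$ is bounded below, which gives $\sum_ew(e)\log^+(nw(e))=O(n)$. Hence the edges with $w(e)\ge n^{-1/2}$ have total weight $O(n/\log n)$. It follows that every set of $O(n)$ edges has total weight $O(n/\log n)$.

Call an edge \emph{bad} if it shares at least two vertices with some edge of $M$. By (G1) there are $O(n)$ bad edges. Thus, writing $b_d$ for the total weight of the bad edges containing $d$, we always have $\sum_db_d=O(n/\log n)$.

Give the differences independent uniform labels in $[0,1]$, and reveal the edges $M_d$ in decreasing order of label. Let $S_d$ be the total weight of the edges containing $d$ that are disjoint from all edges revealed before $M_d$. Compare the conditional distribution of $M_d$ with the distribution $w/S_d$ on these edges. Gibbs' inequality and the chain rule give
\[
\HH(M)\le\sum_{d\in D}\EE\big[\log S_d-\log w(M_d)\big]=\sum_{d\in D}\EE\log S_d+\sum_{d\in D}\HH(M_d).
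\]
Condition on $M$ and on the label $t$ of $d$. If an edge containing $d$ is not bad, then its positions lie in $m$ distinct edges of $M$ other than $M_d$. It is therefore counted by $S_d$ with probability $t^m$. So the conditional expectation of $S_d$ is at most $t^m+b_d$.

The function $\psi(b)=\int_0^1\log(t^m+b)\,dt$ is concave and increasing, and it tends to $-m$ as $b\to0$. Applying Jensen's inequality twice,
\[
\sum_{d\in D}\EE\log S_d\le\sum_{d\in D}\EE\,\psi(b_d)\le n\,\psi(O(1/\log n))=-mn+o(n).
\]
Together with the last equality in \eqref{eq:subadd}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape} and the upper bound in Theorem \ref{thm:count}]
Consider any sequence of families $\cF$ as in Lemma \ref{lem:upper}, with $n\to\infty$. The corresponding weightings $w$ are fractional perfect matchings of $G$, so the functions $F_w$ satisfy \eqref{eq:weak} up to $o(1)$ for each continuous $\phi$. Their entropies are bounded below. By Lemma \ref{lem:compact}, some subsequence converges weakly to a Langford density $W$ with $h(W)\ge\limsup h(F_w)$. Lemma \ref{lem:upper} then gives
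\begin{equation}\label{eq:final}
\limsup\Big(\frac{\log|\cF|}n-\log n\Big)\le h(W)-m\le h_m-m .
\end{equation}
By the lower bound already proved, we may take $\cF$ to be the family of all perfect matchings. The bounds on $h_m$ were established in Section 2, so this completes the proof of Theorem \ref{thm:count}.

Suppose Theorem \ref{thm:shape} fails for some $\varphi$ and $\varepsilon$. Replace $\varphi$ by $-\varphi$ if necessary. Then, along a sequence of admissible $n$, the family $\cF$ of arrangements with
\[
\frac1n\sum_{d\in D}\varphi(a_d/n,d/n)>\int_\Omega\varphi W^*+\varepsilon
\]
has size $e^{-o(n)}L(n)$. By Theorem \ref{thm:count} and \eqref{eq:final}, the resulting limit $W$ has entropy $h_m$, so $W=W^*$. But averaging the last inequality over $\cF$ and passing to the limit gives $\int\varphi W\ge\int\varphi W^*+\varepsilon$, a contradiction.
\end{proof}

\end{document}
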